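# The Capacity of Space Pooling: Optimal Secondary Transmission Alongside a Gaussian-Coded MIMO Primary System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the capacity of a secondary multiple input multiple output (MIMO) link that shares a band with a primary system using Gaussian random codebooks. The only coexistence constraint is that the primary messages remain decodable. The formula holds for all channel matrices, antenna numbers, powers and feasible primary rates, and for any number of primary streams. The secondary code is arbitrary and may be designed after the primary codebooks are revealed. Even so, a superposition of two Gaussian layers is optimal. It follows that the Gaussian Han–Kobayashi region, recently shown to be suboptimal in general, cannot be exceeded if even one of the two users keeps Gaussian codebooks. When the primary link runs at its water-filling capacity, the private layer must satisfy the opportunistic interference alignment (OIA) condition. If the primary signal is undecodable at the secondary receiver, a necessary and sufficient condition is given for OIA alone to achieve capacity. The converse combines an entropy bound that rules out alignment with a random codebook and a matrix extremal inequality.

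## I. Introduction

A cognitive radio may transmit as long as the primary system keeps its rate. Perlaza, Fawaz, Lasaulce and Debbah [1] observed that a water-filling MIMO link often leaves some spatial directions unused. Their scheme, OIA, steers the secondary interference into those directions and achieves a positive rate at no cost to the primary link. It leaves open how much the best secondary code can achieve, either at no cost or when the primary link has a rate margin.

This is a question about the two-user MIMO interference channel, whose capacity region is known in general only to within a constant gap [2]. The standard inner bound is the Han–Kobayashi (HK) region [3], [4] with Gaussian inputs. Wydaeghe [5] recently showed that this region is not always the capacity region, by perturbing the inputs of both users. The optimal rates are known when *all* users are restricted to random code ensembles [6], [7], [8]. For a fixed primary code, achievable rates and bounds appear in [9], [10], [11]. The closest converses for an unrestricted code concern the corner points of the scalar channel [12], [13], a scalar channel with a mean square error constraint [14], and a vector channel with one mutual information constraint and no interfering user [15].

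In this paper the primary system uses Gaussian signaling, as in [1], and the secondary code is unrestricted. We find the exact secondary capacity. Two difficulties must be overcome.

First, a secondary designer who knows the primary codewords could try to build a code around them. We show that this cannot raise the entropy at either receiver above its value for Gaussian primary signals, up to $O(\log n)$ at block length $n$. The argument adapts the Fourier method for random Cayley graphs and small-bias sets [16], [17].

Second, the converse involves many vector Gaussian channels that are not degraded versions of one another. We prove the required extremal inequality by channel enhancement [18], [19], together with a concavity property related to Costa's inequality [20] and its matrix versions [21], [22].

Sec. II describes the model. Sec. III gives the capacity and its consequence for the HK region. Sec. IV treats a primary link at capacity and the optimality of OIA. Sec. V works out an example, and Sec. VI concludes. The longer proofs are in the appendices.

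## II. System Model

*Notations.* Logarithms are natural. We write $|A|$ for the determinant, $\|A\|$ for the Frobenius norm, $A^H$ for the conjugate transpose and $\preceq$ for the positive semidefinite order. Two Hermitian matrices are *comparable* if one is $\preceq$ the other. A *standard* matrix has independent $\mathcal{CN}(0,1)$ entries. Differential entropy is denoted by $h$. We set $\mathcal L=\{1,\dots,L\}$ and $\rho(S)=\sum_{\ell\in S}\rho_\ell$ for $S\subseteq\mathcal L$.

The primary system sends $L$ streams with independent uniform messages. Stream $\ell$ has rate $\rho_\ell>0$. Its codebook consists of $J_\ell=\lceil e^{n\rho_\ell}\rceil$ standard $d_\ell\times n$ matrices, and all codewords are drawn independently. Let $W_\ell$ be the codeword sent, and let $X\in\mathbb C^{M_2\times n}$ be the secondary signal. The primary and secondary receivers observe

$$Y_1=\sum_{\ell}A_\ell W_\ell+H_{12}X+Z_1,\qquad Y_2=\sum_{\ell}B_\ell W_\ell+H_{22}X+Z_2,$$

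where the noises are standard and the matrices are fixed and arbitrary.

For a single primary transmitter, $A_\ell=H_{11}Q_\ell^{1/2}$ and $B_\ell=H_{21}Q_\ell^{1/2}$, where $Q_\ell$ is the covariance of stream $\ell$. The streams can thus be eigenmodes or superposition layers. They can also be different users of a primary uplink. We assume that the primary rates lie strictly inside their multiple access region:

$$\rho(S)<\log\Big|I+\sum_{\ell\in S}A_\ell A_\ell^H\Big|\qquad\text{for all }S\neq\emptyset. \tag{1}$$

**Definition 1 (Secondary capacity).** An $(n,R,\delta)$ *secondary code* consists of:

- a possibly random encoder that maps one of $\lceil e^{nR}\rceil$ equally likely messages to $X$, independently of the primary messages and the noises, with $\mathbb E\|X\|^2\le nP$;
- a decoder of this message from $Y_2$, with error probability at most $\delta$;
- a decoder of all primary messages from $Y_1$, with error probability at most $\delta$.

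All three may depend on the realized primary codebooks. A number $C_2\geq 0$ is the *secondary capacity* if the following two statements hold.

1. For $0<R<C_2$ and $\delta>0$, an $(n,R,\delta)$ code exists with high probability.
2. For $R>C_2$, there is $\delta>0$ such that with high probability no $(n,R,\delta)$ code exists.

Here and below, "with high probability" refers to the draw of the primary codebooks as $n\to\infty$. As is usual for interference channels, the primary receiver may use the secondary codebook.

## III. Optimal Secondary Strategy

### A. The Capacity Formula

For $K\succeq0$ and $S\subseteq\mathcal L$, define

$$f_S(K)=\log\Big|I+\sum_{\ell\in S}A_\ell A_\ell^H+H_{12}KH_{12}^H\Big|-\rho(S),$$

$$g_S(K)=\log\Big|I+\sum_{\ell\in S}B_\ell B_\ell^H+H_{22}KH_{22}^H\Big|-\rho(S).$$

Let $f=\min_S f_S$ and $g=\min_S g_S$, where the empty set is included. Condition (1) says that $f_S(0)>0=f_\emptyset(0)$ for $S\ne\emptyset$.

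**Theorem 1 (Secondary capacity).** *Under (1), the secondary capacity is*

$$C_2=\max_{K_p,\,K}\ \min\big\{g(K),\ f(K)-f_\emptyset(K_p)+g(K_p)\big\}-g(0), \tag{2}$$

*where the maximum is over*

$$0\preceq K_p\preceq K,\qquad \operatorname{tr}K\le P,\qquad f(K_p)=f_\emptyset(K_p). \tag{3}$$

The matrix $K_p$ is the covariance of a private layer, which the primary receiver treats as noise. The last condition in (3) says that it can afford to do so. A common layer has covariance $K-K_p$ and rate at most $f(K)-f_\emptyset(K_p)$. Finally, $g(K)-g(0)$ is the rate that the secondary receiver supports when it decodes the best subset of primary streams.

### B. Achievability

We use rate splitting with nonunique decoding [3], [4], [8]. Take an optimal pair in (2) and multiply both matrices by a factor slightly below one. The objective changes arbitrarily little, and now $\operatorname{tr}K<P$.

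We also obtain $f_S(K_p)>f_\emptyset(K_p)$ for every $S\neq\emptyset$. Indeed, for the unscaled matrix, the function $t\mapsto f_S(tK_p)-f_\emptyset(tK_p)$ is analytic and nonincreasing. It is positive at $0$ and nonnegative at $1$, so it is positive on $[0,1)$.

Let $R>0$ be below the objective. Write $R=R_c+R_p$, where each part is either zero or satisfies its inequality in

$$R_c<f(K)-f_\emptyset(K_p),\qquad R_p<g(K_p)-g(0).$$

Send $X=U(m_c)+V(m_c,m_p)$. The codewords $U$ and $V$ are drawn independently with i.i.d. $\mathcal{CN}(0,K-K_p)$ and $\mathcal{CN}(0,K_p)$ columns. A part of rate zero has a single index and produces no error event.

The primary receiver seeks primary messages that are jointly typical with $Y_1$ and some $U(m_c)$. Suppose that the streams in $S\ne\emptyset$ are wrong. By the packing lemma [23], this event has vanishing probability provided that

- $f_S(K_p)-f_\emptyset(K_p)>0$, when $m_c$ is correct;
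- $f_S(K)-f_\emptyset(K_p)>R_c$, when $m_c$ is wrong.

Both conditions hold.

Let $S_0$ minimize $g_S(0)$. The secondary receiver treats the streams in $S_0$ as noise and decodes the others nonuniquely. Suppose that its own message is wrong, together with a possibly empty set $S\subseteq\mathcal L\setminus S_0$ of streams. The packing conditions are

- $R_p<g_{S_0\cup S}(K_p)-g(0)$, when $m_c$ is correct;
- $R<g_{S_0\cup S}(K)-g(0)$, when $m_c$ is wrong.

These hold as well.

Replace any secondary codeword of energy above $nP$ by zero, which affects a vanishing fraction of codewords on average. The error probability averaged over all codebooks then tends to zero. By Markov's inequality, a good secondary code exists with high probability.

### C. Three Lemmas

The first lemma limits what a code can gain from knowing a primary codebook. Its essential feature is that the law of $V$ may be chosen after the codebook.

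**Lemma 1 (No alignment with a random codebook).** *Fix an $N\times d$ matrix $B$ and numbers $\rho,P_0>0$. Draw $\lceil e^{n\rho}\rceil$ independent standard $d\times n$ matrices, and let $W$ be uniform on this codebook. There is a constant $c_0$ such that, with high probability,*

$$h(BW+V+Z)\le h(BG+V+Z)+c_0\log n$$

*holds simultaneously for all random $V$ with $\mathbb E\|V\|^2\le nP_0$. Here $G$ and $Z$ are standard, and $W,G,V,Z$ are independent given the codebook.*

*Proof:* See Appendix A.

The second lemma is a high-probability form of an entropy calculation familiar from [7], [8].

**Lemma 2 (Entropy of the primary interference).** *With high probability,*

$$\frac1n\Big[h\Big(\sum_\ell B_\ell W_\ell+Z_2\Big)-h(Z_2)\Big]\ge\rho(\mathcal L)+g(0)-o(1).$$

*Proof:* See Appendix B.

For a random $M_2\times n$ matrix $X$ and independent standard matrices $G_\ell$, define

$$f_S[X]=\frac1n\Big[h\Big(\sum_{\ell\in S}A_\ell G_\ell+H_{12}X+Z_1\Big)-h(Z_1)\Big]-\rho(S).$$

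Define $g_S[X]$ in the same way from $B_\ell$, $H_{22}$ and $Z_2$.

**Lemma 3 (Extremal inequality).** *Let $K\succ0$, $\eta>0$ and $\frac1n\mathbb E[XX^H]\preceq K$. Suppose that $f_\emptyset[X]\le f_S[X]+\eta$ for all $S$. Then there is $K_p$ with $0\preceq K_p\preceq K$ and $f_\emptyset(K_p)\le f(K_p)+\eta$ such that*

$$\min_S g_S[X]-f_\emptyset[X]\le g(K_p)-f_\emptyset(K_p).$$

*Proof:* See Appendix C.

### D. Converse

Fix primary codebooks for which Lemma 2 holds, $\mathbb E\|W_\ell\|^2\le2nd_\ell$ for every $\ell$, and Lemma 1 holds for every $A_\ell$ and $B_\ell$ with a sufficiently large $P_0$. These properties hold with high probability. Consider any $(n,R,\delta)$ secondary code. All $o(1)$ terms below are uniform over such codes.

Fix $S$. Conditioning on the messages outside $S$ lowers $h(Y_i)$ by at most $n\rho(\mathcal L\setminus S)+L\log2$. Next replace the streams in $S$ by Gaussian matrices one at a time. At each step, apply Lemma 1 with all the remaining signals included in $V$. This gives

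$$\begin{aligned}
\tfrac1n[h(Y_1)-h(Z_1)]&\le\rho(\mathcal L)+f_S[X]+o(1),\\
\tfrac1n[h(Y_2)-h(Z_2)]&\le\rho(\mathcal L)+g_S[X]+o(1).
\end{aligned}\tag{4}$$

At the primary receiver, Fano's inequality and (4) give

$$(1-\delta)\rho(\mathcal L)-o(1)\le\tfrac1n[h(Y_1)-h(H_{12}X+Z_1)]\le\rho(\mathcal L)+f_S[X]-f_\emptyset[X]+o(1).$$

At the secondary receiver, Fano's inequality, (4) and Lemma 2 give

$$(1-\delta)R-o(1)\le\tfrac1nI(X;Y_2)\le g_S[X]-g(0)+o(1).$$

Fix $\eta>0$ and suppose that $\delta\rho(\mathcal L)<\eta/2$. For large $n$ and all $S$, we obtain

$$f_\emptyset[X]\le f_S[X]+\eta,\qquad (1-\delta)R\le g_S[X]-g(0)+\eta. \tag{5}$$

Set $K=\frac1n\mathbb E[XX^H]+\eta I$. The Gaussian maximum entropy bound gives $f_S[X]\le f_S(K)$ and $g_S[X]\le g_S(K)$. In particular, $f_\emptyset[X]\le f(K)+\eta$. With the matrix $K_p$ from Lemma 3,

$$\min_Sg_S[X]\le\min\big\{g(K),\ f(K)+\eta-f_\emptyset(K_p)+g(K_p)\big\}.$$

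Therefore $(1-\delta)R\le C(\eta)+2\eta$. Here $C(\eta)$ denotes (2) with the last two constraints relaxed to $\operatorname{tr}K\le P+\eta M_2$ and $f_\emptyset(K_p)\le f(K_p)+\eta$.

By continuity and compactness, $C(\eta)$ tends to the value (2) as $\eta\to0$. For $R$ above that value, a small $\eta$ and then a small $\delta$ give a contradiction. This proves Theorem 1. ∎

### E. Consequence for the Han–Kobayashi Region

Consider one primary transmitter with power budget $P_1$. In the form given in [4], the Gaussian HK region without time sharing consists of the pairs $R_i=R_{ic}+R_{ip}$, with nonnegative parts, such that for $\{i,j\}=\{1,2\}$,

$$\begin{aligned}
R_{ip}&\le I(X_i;Y_i|U_i,U_j), & R_{ip}+R_{jc}&\le I(X_i,U_j;Y_i|U_i),\\
R_i&\le I(X_i;Y_i|U_j), & R_i+R_{jc}&\le I(X_i,U_j;Y_i).
\end{aligned}$$

Here $X_i=U_i+V_i$, and the four parts are independent Gaussian vectors that meet the power budgets.

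**Corollary 1 (One Gaussian user suffices).** *For any number of primary streams with $\sum_\ell\operatorname{tr}Q_\ell\le P_1$ and any rates satisfying (1), the pair $(\rho(\mathcal L),C_2)$ lies in the Gaussian HK region.*

*Proof:* Let $S_0$ minimize $g_S(0)$. Take $V_1$ to be the sum of the streams in $S_0$ and $U_1$ the sum of the others, with $R_{1p}=\rho(S_0)$. For an optimal pair in (2), give $V_2$ and $U_2$ the covariances $K_p$ and $K-K_p$. Set $R_{2c}=\min\{C_2,f(K)-f_\emptyset(K_p)\}$ and $R_{2p}=C_2-R_{2c}$. By (2) and (3), every $S$ satisfies

$$\begin{aligned}
0&\le f_S(K_p)-f_\emptyset(K_p), & R_{2c}&\le f_S(K)-f_\emptyset(K_p),\\
R_{2p}&\le g_S(K_p)-g_{S_0}(0), & C_2&\le g_S(K)-g_{S_0}(0).
\end{aligned}$$

The choices $S=S_0$ and $S=\mathcal L$ give the eight required inequalities. ∎

By symmetry, a pair of codes can leave this region only if neither user has typical Gaussian codebooks of the kind described in Sec. II. Periodic power control by the Gaussian user is covered by grouping $k$ channel uses into one. The corollary then refers to the Gaussian HK region of the grouped channel.

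## IV. Performance When the Primary Link Is at Capacity

### A. Zero-Loss Capacity

Let the primary transmitter use water-filling, and put $A=[A_1\cdots A_L]$ and $B=[B_1\cdots B_L]$. The columns of $A$ span the receive directions that the primary link occupies, and its capacity is $C_1=\log|I+AA^H|$.

Let the positive rates $\rho_\ell$ sum to $C_1$ and satisfy (1) with weak inequalities. This includes both a single codebook and one codebook per active eigenmode. Define the *zero-loss capacity* $C_0$ as the limit of $C_2$ at rates $t\rho_\ell$ as $t\uparrow1$. Put

$$T_S=H_{12}^H\Big(I+\sum_{\ell\in S}A_\ell A_\ell^H\Big)^{-1}H_{12},\qquad T'_S=H_{22}^H\Big(I+\sum_{\ell\in S}B_\ell B_\ell^H\Big)^{-1}H_{22}. \tag{6}$$

Let $c(K)=\log|I+KT_{\mathcal L}|$ and $r(K)=g(K)-g(0)$.

**Corollary 2 (Zero-loss capacity).**

$$C_0=\max\ \min\big\{r(K),\ c(K)-c(K_p)+r(K_p)\big\}, \tag{7}$$

*where the maximum is over $0\preceq K_p\preceq K$ with $\operatorname{tr}K\le P$ and $A^HH_{12}K_p=0$.*

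*Proof:* As $t\uparrow1$, the compact feasible sets (3) decrease to the set at $t=1$, and the objective is jointly continuous. Thus $C_0$ equals (2) at $t=1$.

At $t=1$, we have $f_S(K)=f_S(0)+\log|I+KT_S|$, with $f_S(0)\ge0=f_{\mathcal L}(0)$ and $T_S\succeq T_{\mathcal L}$. Hence $f=c$. The condition $c(K_p)=f_\emptyset(K_p)$ is equivalent to $(T_\emptyset-T_{\mathcal L})K_p=0$. Since

$$T_\emptyset-T_{\mathcal L}=H_{12}^HA(I+A^HA)^{-1}A^HH_{12},$$

it is equivalent to $A^HH_{12}K_p=0$. ∎

The constraint $A^HH_{12}K_p=0$ is the alignment condition of [1, Lemma 1]. An optimal strategy is therefore an OIA layer together with a layer that the primary receiver decodes and removes.

### B. When OIA Is Optimal

Suppose that decoding primary streams does not help the secondary receiver, in the sense that $g(0)=g_{\mathcal L}(0)$. This holds, for example, when $B^HB\preceq A^HA$. Then $r(K)=\log|I+KT'_{\mathcal L}|$.

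The OIA scheme of [1] maximizes $r$ by water-filling on $\mathcal N=\ker(A^HH_{12})$. Denote its covariance by $K^\circ$ and its water level by $1/\mu$, and assume $r(K^\circ)>0$. Set

$$\Gamma_1=T_{\mathcal L}(I+K^\circ T_{\mathcal L})^{-1},\qquad\Gamma_2=T'_{\mathcal L}(I+K^\circ T'_{\mathcal L})^{-1}.$$

**Proposition 1 (Optimality of OIA).** *Under these assumptions, $C_0=r(K^\circ)$ if and only if*

$$\alpha\Gamma_2+(1-\alpha)\Gamma_1\preceq\mu I\quad\text{for some }\alpha\in[0,1]. \tag{8}$$

*Proof:* See Appendix D.

Scaling $H_{12}$ by a nonzero factor leaves $K^\circ$, $\mu$ and $\Gamma_2$ unchanged, while $\Gamma_1\to0$ as the factor tends to zero. Thus OIA achieves capacity exactly once the cross link is sufficiently weak.

## V. Numerical Example

Take two antennas at every node and one active primary mode, with $A=(\sqrt s,0)^T$. Let $H_{12}=\kappa I$, $H_{22}=I$ and $H_{21}=0$. OIA achieves $\log(1+P)$, and

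$$\mu=\frac1{1+P},\qquad\Gamma_1=\operatorname{diag}\Big(\frac{\kappa^2}{1+s},\frac{\kappa^2}{1+\kappa^2P}\Big),\qquad\Gamma_2=\operatorname{diag}(1,\mu).$$

For $\kappa>0$, Proposition 1 shows that OIA is optimal exactly when $\kappa^2\le\min\{1,(1+s)/(1+P)\}$.

For $\kappa=1$, we have $c(K_p)=r(K_p)$ on the feasible set and $c\le r$, so (7) reduces to water-filling on $c$. For $\kappa^2\ge1+s$, we have $c\ge r$, and $K_p=0$ attains the interference-free capacity. With $s=9$ and $P=99$, the rates in bits per channel use are as follows.

| Cross gain | OIA | Zero-loss capacity |
|---|---|---|
| $0<\kappa^2\le0.1$ | 6.64 | 6.64 |
| $\kappa^2=1$ | 6.64 | 8.24 |
| $\kappa^2\ge10$ | 6.64 | 11.32 |

## VI. Conclusions

We found the capacity of a secondary MIMO link that coexists with a Gaussian-coded primary system, for all channel matrices and all feasible primary rates. Two Gaussian layers suffice, even when the secondary code may be tailored to the primary codewords. This gives a general setting in which Gaussian HK coding is exactly optimal and shows what must be added to OIA to reach capacity.

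The result does not determine the capacity region when both codes are unrestricted. It also assumes one protected receiver and one secondary link. Lemma 1 applies to larger networks unchanged, but Lemma 3 would have to be extended.

## Appendix A: Proof of Lemma 1

Let $J=\lceil e^{n\rho}\rceil$ and $n\ge2$. We first bound the Fourier bias of the codebook. We then treat noise whose density is nearly constant on its support, and reduce the general case to this one.

**Step 1: Fourier bias.** Let $\psi_W(\xi)=\mathbb E\,e^{i\operatorname{Re}\operatorname{tr}(\xi^HBW)}$ for the realized codebook, and define $\psi_G$ similarly. We claim that, with high probability,

$$|\psi_W(\xi)-\psi_G(\xi)|\,e^{-\|\xi\|^2/(4n)}\le b:=n^2J^{-1/2}\qquad\text{for all }\xi. \tag{9}$$

This is immediate when $\|\xi\|^2\ge2n\log J$. The remaining $\xi$ form a ball of radius $O(n)$ in real dimension $2Nn$.

Since $\mathbb E\|BG\|=O(\sqrt n)$, Markov's inequality shows that both characteristic functions are $n$-Lipschitz with high probability. The ball has a net of mesh $J^{-1/2}/n$ with $e^{O(n^2)}$ points. At each net point, Hoeffding's inequality gives

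$$\Pr\{|\psi_W-\psi_G|>b/2\}\le4e^{-n^4/16}.$$

A union bound and the Lipschitz property prove (9). From now on, fix any codebook satisfying (9) and any admissible $V$.

**Step 2: Level sets.** Write $Z=Z'+Z''$, where the two parts are independent with entry variances $1-1/n$ and $1/n$. The variable $F=V+Z'$ has a positive density $t$ bounded by $t_{\max}=(\pi(1-1/n))^{-Nn}$. Put

$$\Theta=\big\lfloor\log\big(t_{\max}/t(F)\big)\big\rfloor.$$

This is a nonnegative integer variable with mean at most $h(F)+\log t_{\max}=O(n)$. Hence $H(\Theta)=O(\log n)$, uniformly in $V$.

**Step 3: One level set.** Condition on $\Theta=k$. Let $t_k$ be the conditional density of $F$, and let $\tau=\sup t_k$. Since $t_k\ge\tau/e$ wherever it is positive,

$$\log\tau\le1-h(F|\Theta=k). \tag{10}$$

Let $s$, $p$ and $q$ be the conditional densities of $F+Z''$, $BW+F+Z''$ and $BG+F+Z''$. Then $s\le\tau$. The characteristic function of $Z''$ is $e^{-\|\xi\|^2/(4n)}$, so Plancherel's theorem and (9) give

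$$\|p-q\|_2\le b\|t_k\|_2\le\sqrt\theta,\qquad\text{where }\theta=b^2\tau.$$

The function $\varphi(x)=x\log(1+x/\theta)$ is convex, and $0\le\varphi'(x)\le\frac32\sqrt{x/\theta}$. By the Cauchy–Schwarz inequality,

$$\int\varphi(q)-\int\varphi(p)\le\int\varphi'(q)(q-p)\le\tfrac32.$$

Both densities integrate to one, so

$$-\int p\log(p+\theta)\le-\int q\log(q+\theta)+\tfrac32\le h(q)+\tfrac32. \tag{11}$$

Next, $p$ is a uniform mixture of $J$ translates of $s$. Therefore $p(BW+F+Z'')\ge s(F+Z'')/J$. Using $\theta J=n^4\tau$ and $\tau/s\ge1$, we get

$$\int p\log\Big(1+\frac\theta p\Big)\le\log(1+n^4)+\log\tau+h(F+Z''|\Theta=k). \tag{12}$$

The left sides of (11) and (12) sum to $h(p)$. With (10), this yields

$$h(p)\le h(q)+\log(1+n^4)+\tfrac52+h(F+Z''|\Theta=k)-h(F|\Theta=k).$$

**Step 4: Averaging.** Conditioning on $\Theta$ lowers an entropy by an amount between $0$ and $H(\Theta)$. Averaging over $k$ therefore gives

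$$h(BW+V+Z)\le h(BG+V+Z)+\log(1+n^4)+\tfrac52+2H(\Theta)+h(F+Z'')-h(F).$$

The last difference equals $I(Z'';V+Z)$. By data processing, it is at most $I(Z'';Z)=-Nn\log(1-1/n)\le2N$. ∎

## Appendix B: Proof of Lemma 2

Let $Y=\sum_\ell B_\ell W_\ell+Z_2$, and let $p$ be its density given the codebooks $\mathcal C$. Let $\pi_S$ be the Gaussian density of $\sum_{\ell\in S}B_\ell G_\ell+Z_2$, evaluated at $\sum_{\ell\in S}B_\ell W_\ell+Z_2$.

The value $p(Y)$ is an average of likelihoods over message tuples. Group the tuples by the set $S$ on which they differ from the transmitted tuple. Averaging over the unsent codewords gives

$$\mathbb E\big[p(Y)\mid W_1,\dots,W_L,Z_2\big]\le w:=\sum_Se^{-n\rho(\mathcal L\setminus S)}\pi_S.$$

Thus $\mathbb E[p(Y)/w]\le1$.

When the codebooks are also random, $-\log\pi_S$ is a sum of $n$ i.i.d. terms. It has variance $O(n)$ and mean

$$h_S=h(Z_2)+n\,[g_S(0)+\rho(S)].$$

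By Markov's inequality, with high probability,

$$\mathbb E[p(Y)/w\mid\mathcal C]\le n,\qquad\mathbb E\big[\max_S|\log\pi_S+h_S|\ \big|\ \mathcal C\big]\le n^{3/4}.$$

For such codebooks, Jensen's inequality gives

$$h(Y)\ge-\log n-\mathbb E[\log w\mid\mathcal C]\ge\min_S\big\{n\rho(\mathcal L\setminus S)+h_S\big\}-\log n-L\log2-n^{3/4}.$$

The minimum equals $h(Z_2)+n[\rho(\mathcal L)+g(0)]$. ∎

## Appendix C: Proof of Lemma 3

The proof has four steps:

1. Bound the change in mutual information between comparable channels.
2. Derive a concavity property from this bound.
3. Find ordered multipliers for the Gaussian optimization problem.
4. Compare $X$ with the Gaussian optimizer.

For $T\succeq0$, let $I_X(T)=\frac1nI(X;T^{1/2}X+Z)$. By sufficiency, a channel with matrix $H$ and noise covariance $\Sigma$ can be replaced by this channel with $T=H^H\Sigma^{-1}H$. The matrices $T$ of independent observations add. With (6),

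$$f_S[X]=f_S(0)+I_X(T_S),\qquad g_S[X]=g_S(0)+I_X(T'_S).$$

The same identities hold for $f_S(K')$ and $g_S(K')$, with $I_X(T)$ replaced by $\log|I+K'T|$.

**Step 1: Comparable channels.** Fix $T_0\succeq0$. Let $\hat X$ be the conditional mean of $X$ given the output of channel $T_0$, and put $E=\frac1n\mathbb E[(X-\hat X)(X-\hat X)^H]$. We claim that, for $T\succeq0$ comparable to $T_0$,

$$I_X(T)-I_X(T_0)\le\log|I+E(T-T_0)|. \tag{13}$$

Suppose first that $D=T-T_0\succeq0$. Let $Y$ be the output of channel $T_0$, and let $Y'=D^{1/2}X+Z'$ be an independent observation. The left side of (13) equals $\frac1n[h(Y'|Y)-h(Z')]$. The columns of $Y'-D^{1/2}\hat X$ have average second moment matrix $I+D^{1/2}ED^{1/2}$. The maximum entropy bound gives (13).

Suppose instead that $D=T_0-T\succeq0$. Now let $Y$ be the output of channel $T$, so that $(Y,Y')$ is equivalent to channel $T_0$. We use the logarithmic Sobolev inequality of Stam [24] in the following form. A random vector in $\mathbb C^k$ with finite second moment, smooth density $p$ and score $\sigma=\partial\log p/\partial\bar y$ has entropy at least $k\log(\pi e)+k-\mathbb E\|\sigma\|^2$.

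Given $Y$, the score of $Y'$ is $-\mathbb E[Z'|Y,Y']$. By orthogonality, its columns have average second moment matrix $\Phi=I-D^{1/2}ED^{1/2}$. Apply the inequality conditionally to $\Sigma^{1/2}Y'$, for any $\Sigma\succ0$. This gives

$$\tfrac1n[h(Y'|Y)-h(Z')]\ge-\log|\Sigma|+M_2-\operatorname{tr}(\Sigma^{-1}\Phi).$$

The left side is finite, so taking $\Sigma=\Phi+\epsilon I$ with $\epsilon\to0$ shows that $\Phi\succ0$. The choice $\Sigma=\Phi$ now gives $I_X(T_0)-I_X(T)\ge-\log|\Phi|$, which is (13).

**Step 2: Concavity.** Fix $0\preceq K_*\preceq K$, and define

$$\Gamma(T)=T(I+K_*T)^{-1}.$$

This is the gradient of $K'\mapsto\log|I+K'T|$ at $K_*$. It maps the positive semidefinite cone bijectively onto the convex set

$$\mathcal D=\{\Gamma\succeq0:\ K_*^{1/2}\Gamma K_*^{1/2}\prec I\},$$

with inverse $T=\Gamma(I-K_*\Gamma)^{-1}$. Both maps preserve the order. For invertible $T$ this follows from $\Gamma^{-1}=T^{-1}+K_*$, and the general case follows by continuity. We also have

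$$|I+K_*T|=|I-K_*\Gamma|^{-1},\qquad\frac{|I+K'T|}{|I+K_*T|}=|I+(K'-K_*)\Gamma|. \tag{14}$$

Define $u(\Gamma(T))=I_X(T)-\log|I+K_*T|$. This function has three properties.

**(a)** *Let $\Gamma_0=\sum_jw_j\Gamma_j$ be a convex combination in $\mathcal D$. If every $\Gamma_j$ is comparable to $\Gamma_0$, or if the $\Gamma_j$ are totally ordered, then $\sum_jw_ju(\Gamma_j)\le u(\Gamma_0)$.*

Let $\Gamma_0=\Gamma(T_0)$, let $\Gamma=\Gamma(T)$ be comparable to it, and put $D=T-T_0$. The error matrix of a Gaussian input with covariance $K_*$ on channel $T_0$ is $E_*=(I+K_*T_0)^{-1}K_*$. Direct multiplication gives

$$I+E_*D=(I+K_*T_0)^{-1}(I+K_*T),$$

$$D(I+E_*D)^{-1}=(I+T_0K_*)(\Gamma-\Gamma_0)(I+K_*T_0).$$

Because $D$ is semidefinite, $\log|I+E'D|$ has the form $\log|I\pm CE'C|$ with $C\succeq0$. It is concave in $E'$ wherever the latter matrix is positive definite. By Step 1, this domain contains both $E$ and $E_*$. Bounding (13) by the tangent at $E_*$ gives

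$$u(\Gamma)-u(\Gamma_0)\le\operatorname{tr}\big[(E-E_*)(I+T_0K_*)(\Gamma-\Gamma_0)(I+K_*T_0)\big].$$

The right side is linear in $\Gamma-\Gamma_0$, so averaging proves the first case. For a totally ordered family, repeatedly replace the two smallest members by their weighted average and apply the first case.

**(b)** *If $\Lambda\succeq0$ and $K_*\Lambda=0$, then $\Gamma+\Lambda\in\mathcal D$ and $u(\Gamma)\le u(\Gamma+\Lambda)$.*

Membership in $\mathcal D$ is immediate. Adding $\Lambda$ increases $T$, and hence $I_X(T)$. By (14), it leaves $|I+K_*T|$ unchanged.

**(c)** *If $\Lambda\succeq0$, $(K-K_*)\Lambda=0$ and $\Gamma+\Lambda\in\mathcal D$, then $u(\Gamma+\Lambda)\le u(\Gamma)$.*

Let $T\preceq\tilde T$ correspond to $\Gamma$ and $\Gamma+\Lambda$. Linear estimation shows that the error matrix on channel $T$ is at most $(K^{-1}+T)^{-1}$. Thus (13) gives

$$I_X(\tilde T)-I_X(T)\le\log|I+K\tilde T|-\log|I+KT|.$$

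By (14) and $(K-K_*)\Lambda=0$, the right side is unchanged when $K$ is replaced by $K_*$. This proves (c).

**Step 3: Ordered multipliers.** Choose $K_*$ to maximize $g(K')-f_\emptyset(K')$ subject to $0\preceq K'\preceq K$ and $f_\emptyset(K')\le f(K')+\eta$. The feasible set is compact and contains $0$. Write $\Gamma_S=\Gamma(T_S)$ and $\Gamma'_S=\Gamma(T'_S)$.

The Fritz John conditions give nonnegative multipliers $\beta_S$ and $\lambda_S$, not all zero, with the following properties. The $\beta_S$ are supported on the sets with $g_S(K_*)=g(K_*)$. The $\lambda_S$ are supported on the sets with $f_S(K_*)+\eta=f_\emptyset(K_*)$. The function

$$\Psi=\sum_S\beta_S(g_S-f_\emptyset)+\sum_S\lambda_S(f_S+\eta-f_\emptyset)$$

has a nonpositive derivative at $K_*$ toward every $K'$ with $0\preceq K'\preceq K$.

The $\beta_S$ cannot all vanish. If they did, the direction toward $0$ would give

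$$\sum_S\lambda_S\operatorname{tr}[(\Gamma_\emptyset-\Gamma_S)K_*]\le0.$$

Since $\Gamma_S\preceq\Gamma_\emptyset$, some $S$ with $\lambda_S>0$ would satisfy $K_*\Gamma_S=K_*\Gamma_\emptyset$. By (14), this implies $f_S(K_*)-f_\emptyset(K_*)=f_S(0)\ge0$, whereas this difference equals $-\eta$. We may therefore normalize $\sum_S\beta_S=1$.

We next arrange that $\beta$ is supported on a chain of sets. Put $x_\ell=\sum_{S\ni\ell}\beta_S$. Let $\tilde\beta$ be the law of $\{\ell:x_\ell>\omega\}$, where $\omega$ is uniform on $[0,1]$. By Lovász's theorem [25], this law minimizes the mean of every submodular function among laws with marginals $x_\ell$. The function $S\mapsto g_S(K')$ is submodular, so

$$\sum_S\tilde\beta_Sg_S(K')\le\sum_S\beta_Sg_S(K')\qquad\text{for every }K'\succeq0.$$

At $K_*$ the right side is the minimum $g(K_*)$, so equality holds there. Replacing $\beta$ by $\tilde\beta$ can only lower $\Psi$, and it preserves $\Psi(K_*)$. The derivative condition is therefore preserved. After this replacement, the matrices $\Gamma'_S$ with $\beta_S>0$ are totally ordered.

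The derivative condition says that $K_*$ maximizes a linear function over $0\preceq K'\preceq K$. Since $K\succ0$, semidefinite duality gives $\Lambda_0,\Lambda_1\succeq0$ such that $K_*\Lambda_0=0$, $(K-K_*)\Lambda_1=0$ and

$$\bar\Gamma+\sum_S\lambda_S\Gamma_S-(1+\lambda)\Gamma_\emptyset=\Lambda_1-\Lambda_0, \tag{15}$$

where $\bar\Gamma=\sum_S\beta_S\Gamma'_S$ and $\lambda=\sum_S\lambda_S$.

**Step 4: Comparison.** Put $\Gamma_0=\Gamma_\emptyset+\Lambda_1/(1+\lambda)$. By (15),

$$(1+\lambda)\Gamma_0=(\bar\Gamma+\Lambda_0)+\sum_S\lambda_S\Gamma_S.$$

Thus $\Gamma_0\in\mathcal D$. We have $\Gamma_S\preceq\Gamma_\emptyset\preceq\Gamma_0$ for every $S$, and consequently

$$\bar\Gamma+\Lambda_0-\Gamma_0=\sum_S\lambda_S(\Gamma_0-\Gamma_S)\succeq0.$$

Every member of this convex combination is therefore comparable to $\Gamma_0$. Applying (a), (b), (a) and (c), in that order, gives

$$\begin{aligned}
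\sum_S\beta_Su(\Gamma'_S)+\sum_S\lambda_Su(\Gamma_S)&\le u(\bar\Gamma+\Lambda_0)+\sum_S\lambda_Su(\Gamma_S)\\
&\le(1+\lambda)u(\Gamma_0)\le(1+\lambda)u(\Gamma_\emptyset).
\end{aligned}\tag{16}$$

Finally, $u(\Gamma_S)=f_S[X]-f_S(K_*)$ and $u(\Gamma'_S)=g_S[X]-g_S(K_*)$. The hypothesis on $X$ and (16) imply

$$\begin{aligned}
\min_Sg_S[X]-f_\emptyset[X]&\le\sum_S\beta_S\big(g_S[X]-f_\emptyset[X]\big)+\sum_S\lambda_S\big(f_S[X]+\eta-f_\emptyset[X]\big)\\
&\le\Psi(K_*)=g(K_*)-f_\emptyset(K_*).
\end{aligned}$$

Taking $K_p=K_*$ proves the lemma. ∎

## Appendix D: Proof of Proposition 1

Let $\Pi$ be the orthogonal projection onto $\mathcal N$. The water-filling conditions are

$$\operatorname{tr}K^\circ=P,\qquad\Pi(\mu I-\Gamma_2)\Pi\succeq0,\qquad\Pi(\mu I-\Gamma_2)K^\circ=0.$$

In particular, $\operatorname{tr}(\Gamma_2K^\circ)=\mu P$.

*Necessity.* If (8) fails, the minimax theorem gives $\Delta\succeq0$ of unit trace such that $\operatorname{tr}(\Gamma_i\Delta)>\mu$ for both $i=1,2$. Take $K_p=(1-t)K^\circ$ and $K=K_p+tP\Delta$. At $t=0$, both terms in (7) equal $r(K^\circ)$. Their derivatives are $P[\operatorname{tr}(\Gamma_2\Delta)-\mu]$ and $P[\operatorname{tr}(\Gamma_1\Delta)-\mu]$, and both are positive. Hence $C_0>r(K^\circ)$.

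*Sufficiency.* If (8) holds with $\alpha=1$, concavity gives $r(K)-r(K^\circ)\le\operatorname{tr}[\Gamma_2(K-K^\circ)]\le0$ for every feasible $K$.

Suppose now that $\alpha<1$, and use Step 2 of Appendix C with $K_*=K^\circ$. Put

$$\tilde\Gamma=\frac{\mu I-\alpha\Gamma_2}{1-\alpha}\succeq\Gamma_1,\qquad\Lambda=\Pi(\tilde\Gamma-\Gamma_2)\Pi.$$

The water-filling conditions give $\Lambda\succeq0$ and $K^\circ\Lambda=0$. Hence $\tilde\Gamma\in\mathcal D$. For a feasible pair in (7), define

$$v(\Gamma)=\log|I+(K-K^\circ)\Gamma|,\qquad u(\Gamma)=\log|I+(K_p-K^\circ)\Gamma|.$$

We use three facts.

- By (14), $v-u=\log|I+KT|-\log|I+K_pT|$. This is nondecreasing in $T$, and hence in $\Gamma$.
- The value $u(\Gamma)$ depends only on $\Pi\Gamma\Pi$. Property (b), which does not involve the bound $K$, applies to a Gaussian input of covariance $K_p$. It gives $u(\Gamma_2)\le u(\Gamma_2+\Lambda)=u(\tilde\Gamma)$.
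- Concavity of $K\mapsto\log|I+KT|$ gives $v(\Gamma)\le\operatorname{tr}[(K-K^\circ)\Gamma]$.

Bound the minimum in (7) by the average of its terms with weights $\alpha$ and $1-\alpha$. Its excess over $r(K^\circ)$ is at most

$$\begin{aligned}
\alpha v(\Gamma_2)+(1-\alpha)\big[v(\Gamma_1)-u(\Gamma_1)+u(\Gamma_2)\big]&\le\alpha v(\Gamma_2)+(1-\alpha)v(\tilde\Gamma)\\
&\le\mu\operatorname{tr}(K-K^\circ)\le0.
\end{aligned}$$

The pair $K_p=K=K^\circ$ attains $r(K^\circ)$, which completes the proof. ∎

## References

[1] S. M. Perlaza, N. Fawaz, S. Lasaulce and M. Debbah, "From spectrum pooling to space pooling: Opportunistic interference alignment in MIMO cognitive networks," *IEEE Trans. Signal Process.*, vol. 58, 2010.

[2] S. Karmakar and M. K. Varanasi, "The capacity region of the MIMO interference channel and its reciprocity to within a constant gap," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

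[3] T. S. Han and K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inf. Theory*, vol. 27, 1981.

[4] H.-F. Chong, M. Motani, H. K. Garg and H. El Gamal, "On the Han–Kobayashi region for the interference channel," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[5] R. Wydaeghe, "A counterexample to the conjectured optimality of Gaussian Han–Kobayashi coding," arXiv:2612.24778, 2026.

[6] A. S. Motahari and A. K. Khandani, "To decode the interference or to consider it as noise," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[7] F. Baccelli, A. El Gamal and D. Tse, "Interference networks with point-to-point codes," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[8] B. Bandemer, A. El Gamal and Y.-H. Kim, "Optimal achievable rates for interference networks with random codes," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[9] W. Zhang and U. Mitra, "A spectrum-shaping perspective on cognitive radio," arXiv:0809.0728, 2008.

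[10] J. Tadrous and M. Nafie, "On rate-splitting by a secondary link in multiple access primary network," arXiv:1102.1498, 2011.

[11] X. Huang, X. Ma, L. Lin and B. Bai, "Accessible capacity of secondary users," arXiv:1012.5197, 2010.

[12] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[13] R. Bustin, H. V. Poor and S. Shamai, "The effect of maximal rate codes on the interfering message rate," arXiv:1404.6690, 2014.

[14] R. Bustin and S. Shamai, "MMSE of 'bad' codes," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[15] B. Bandemer and A. El Gamal, "Communication with disturbance constraints," arXiv:1103.0996, 2011.

[16] N. Alon and Y. Roichman, "Random Cayley graphs and expanders," *Random Structures and Algorithms*, vol. 5, 1994.

[17] Y. Dodis and A. Smith, "Entropic security and the encryption of high entropy messages," in *Proc. Theory of Cryptography Conf.*, 2005.

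[18] H. Weingarten, Y. Steinberg and S. Shamai, "The capacity region of the Gaussian multiple-input multiple-output broadcast channel," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[19] T. Liu and P. Viswanath, "An extremal inequality motivated by multiterminal information-theoretic problems," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[20] M. H. M. Costa, "A new entropy power inequality," *IEEE Trans. Inf. Theory*, vol. 31, 1985.

[21] R. Liu, T. Liu, H. V. Poor and S. Shamai, "A vector generalization of Costa's entropy-power inequality with applications," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[22] T. A. Courtade, G. Han and Y. Wu, "A counterexample to the vector generalization of Costa's EPI, and partial resolution," arXiv:1704.06164, 2017.

[23] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

[24] A. J. Stam, "Some inequalities satisfied by the quantities of information of Fisher and Shannon," *Information and Control*, vol. 2, 1959.

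[25] L. Lovász, "Submodular functions and convexity," in *Mathematical Programming: The State of the Art*. Springer, 1983.
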